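\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\lu}{\lambda_{\rm u}}
\newcommand{\uz}{\underline z}
\newcommand{\oB}{\overline B}
\newcommand{\uB}{\underline B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\numberwithin{equation}{section}
\allowdisplaybreaks

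\begin{document}
\title{\bf Age structure reverses the reduction principle: a sharp bound for the principal eigenvalue with diffusion and advection, and an application to competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the principal eigenvalue of an age-structured operator with diffusion and advection in any dimension, for birth and death rates that are separable in age and position. If the net maternity function is log-concave, we prove that this eigenvalue is at least that of the unstructured model with the same local growth rates, for every diffusion rate and every drift. Equality holds only if fertility is spatially constant or the maternity function is exponential. Consequently, in every habitat with nonconstant mortality and no sinks, any given disperser persists against all sufficiently slow competitors, and in an open set of habitats it excludes them. We also prove that the classical monotonicity of the eigenvalue in the diffusivity, and in the amplitude of an incompressible flow, holds for all habitats if and only if the maternity function is completely monotone. The main tool is a transport inequality for renewal equations along a stationary path.

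\vspace{0.3cm}\noindent{\em Key words:} Age-structured operator; Principal eigenvalue; Reduction principle; Log-concavity; Complete monotonicity; Evolution of dispersal.

\vspace{0.2cm}\noindent{\em AMS subject classifications:} 35P15, 35K57, 47A63, 92D15, 92D25
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Whether a population that diffuses and is carried by a current can persist is decided by the sign of a principal eigenvalue. For an unstructured population in a habitat that is constant in time, this eigenvalue obeys three laws. It never exceeds the largest local growth rate. It decreases with the diffusivity, which is the \emph{reduction principle} \cite{Karlin,Altenberg}. It decreases with the amplitude of an incompressible flow, as proved by Liu and Lou \cite{LiuLou} in answer to a question of Berestycki, Hamel and Nadirashvili \cite{BHN}. The second law is the reason why spatial variation selects against dispersal (Hastings \cite{Hastings83}) and why the slower of two otherwise identical diffusers wins (Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP}).

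Birth and death rates, however, depend on age. Kang, Peng and Zhou \cite{KPZ} recently found the limits of the principal eigenvalue of an age-structured operator on an interval, for a drift of one sign, when the advection is large or the diffusion is small or large. Such limits leave open whether the three laws hold at finite rates, and whether movement helps or harms an age-structured population. These are the questions addressed here.

Let $\Om\subset\R^n$, $n\ge1$, be a bounded smooth domain with outer normal $\mathbf n$, and put
\[
Lu=\nabla\cdot(d\nabla u)+\La q(x)\cdot\nabla u .
\]
The diffusivity $d$ is a positive constant or a positive smooth function on $\bOm$, the advection rate $\La$ is a real number, and $q$ is an arbitrary smooth vector field. With maximal age $a_m\le\infty$, birth rate $\beta$ and death rate $\mu$, the eigenvalue problem reads
\begin{equation}\label{linear}
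\begin{cases}
u_a=Lu-\mu(a,x)u-\la u,&(a,x)\in(0,a_m)\times\Om,\\
\partial_{\mathbf n}u=0,&(a,x)\in(0,a_m)\times\partial\Om,\\
u(0,x)=\int_0^{a_m}\beta(a,x)u(a,x)\,da,&x\in\Om .
\end{cases}
\end{equation}

\begin{assumption}\label{Ass}
The rates $\beta$ and $\mu$ have the following properties.
\begin{itemize}
\item[(i)] $\beta(a,x)=\beta_0(a)b(x)$ and $\mu(a,x)=\mu_0(a)+c(x)$, where $b,c\in C(\bOm)$, $b>0$, and $\beta_0,\mu_0\in L^1_{\rm loc}([0,a_m))$ are nonnegative.
\item[(ii)] The \emph{net maternity function} $k(a)=\beta_0(a)e^{-\int_0^a\mu_0}$, extended by zero for $a\ge a_m$, is a nonzero element of $L^1(0,\infty)\cap L^\infty(0,\infty)$.
\item[(iii)] The Laplace transform $F(\zeta)=\int_0^\infty k(a)e^{-\zeta a}da$ tends to $\infty$ as $\zeta$ decreases to its abscissa of convergence $\uz\ge-\infty$.
\end{itemize}
\end{assumption}

We call $k$ the \emph{life history} and $(b,c)$ the \emph{habitat}.

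\begin{definition}
The life history is \emph{log-concave} if there are $0\le a_-<a_+\le\infty$ such that $\log k$ is finite and concave on $(a_-,a_+)$ and $k=0$ elsewhere. It is \emph{completely monotone} if $k(a)=\int e^{-sa}\nu(ds)$ for a positive measure $\nu$ on $(0,\infty)$. It is \emph{exponential} if $k(a)=Ce^{-\gamma a}$ on all of $(0,\infty)$. Functions that agree almost everywhere are identified.
\end{definition}

\begin{remark}
\begin{itemize}
\item[(i)] Under Assumption \ref{Ass}-(i), position acts in the same way on all ages. Thus none of the effects found below comes from giving different age classes different habitats. This assumption is more restrictive than that of \cite{KPZ}. Adding a constant to $c$ only shifts $\la$, so the sign of $c$ is irrelevant in \eqref{linear}.
\item[(ii)] Assumption \ref{Ass}-(iii) is automatic if $k$ has bounded support or is log-concave. Together with (ii) it gives $\uz<0$.
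\item[(iii)] The function $k$ is log-concave whenever $\beta_0$ is log-concave and $\mu_0$ is nondecreasing. This covers constant fertility after a maturation age or in a fertile window, and Gaussian fertility, combined with constant or Gompertz mortality. An exponential $k$ corresponds to a population without age structure.
\end{itemize}
\end{remark}

The \emph{principal eigenvalue} $\la_0$ of \eqref{linear} is the unique $\la$ for which there is a positive solution; see Lemma \ref{exist}. A population that stays at the point $x$ grows at the rate $\alpha(x)$ given by the Euler--Lotka equation
\begin{equation}\label{Lotka}
b(x)F\big(c(x)+\alpha(x)\big)=1 .
\end{equation}
The unstructured model with the same local growth rates and the same movement leads to
\begin{equation}\label{unstr}
Lh+\alpha(x)h=\la h\ \text{ in }\Om,\qquad\partial_{\mathbf n}h=0\ \text{ on }\partial\Om .
\end{equation}
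We denote its principal eigenvalue by $\lu$. Our main theorem compares $\la_0$ with $\lu$.

As an application we consider two species that differ only in their movement and compete at birth:
\begin{equation}\label{nonlinear}
\begin{cases}
\partial_tu_i+\partial_au_i=\nabla\cdot(d_i\nabla u_i-\La_iqu_i)-\mu(a,x)u_i,&x\in\Om,\\
(d_i\nabla u_i-\La_iqu_i)\cdot\mathbf n=0,&x\in\partial\Om,\\
u_i(t,0,x)=\dfrac{B_i}{B_1+B_2}\,f(x,B_1+B_2),\quad B_i(t,x)=\displaystyle\int_0^{a_m}\beta u_i\,da,&x\in\Om,\\
u_i(0,a,x)=e^{-\int_0^a\mu_0}\,v_i(a,x),&x\in\Om .
\end{cases}
\end{equation}
Here $i=1,2$, $t>0$, $a\in(0,a_m)$, the $d_i$ are positive constants, $\La_1=0$ and $\La_2=\La$. For a single species the birth law is the one used in \cite{KPZ}.

\begin{assumption}\label{Assf}
In \eqref{nonlinear} we require the following.
\begin{itemize}
\item[(i)] $f\in C^1(\bOm\times[0,\infty))$ is bounded, $f(x,0)=0$ and $f_u>0$.
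\item[(ii)] $g(x,u):=f(x,u)/u$, with $g(x,0):=f_u(x,0)$, is strictly decreasing in $u$.
\item[(iii)] $c\ge0$, and $v_1,v_2$ are positive, bounded and continuous on $[0,a_m)\times\bOm$.
\end{itemize}
\end{assumption}

Let us describe what was known. If $b$ is constant, the variables in \eqref{linear} separate and the unstructured theory applies. The dependence of $\la_0$ on the diffusion rate was studied by Kang \cite{Kang} and, for nonlocal dispersal, by Ducrot, Kang and Ruan \cite{DKR}. That population structure can change the effect of dispersal was observed by Hastings \cite{Hastings92} and by Greenwood-Lee and Taylor \cite{GLT}. The closest result is due to Cantrell, Cosner and Mart\'inez \cite{CCM}: in a two-stage model, faster diffusion may be favored when juveniles mature and adults reproduce in separate regions. Temporal variation is another known source of selection for dispersal \cite{HMP} and of growth in a network of sinks \cite{Katriel}. For time-periodic renewal equations, Clairambault, Gaubert and Lepoutre \cite{CGL1,CGL2} compared the growth rate with that of equations with averaged coefficients.

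These works exhibit particular circumstances in which dispersal pays. We show that under age structure no special arrangement is needed. For every log-concave life history other than the exponential one, $\la_0>\lu$ in \emph{every} habitat with nonconstant $b$, for \emph{every} $d$, $\La$ and $q$. We also identify exactly the life histories for which the two monotonicity laws survive.

The difficulty is that the inequality becomes an equality for exponential $k$ and is asymptotically an equality in the singular limits of \cite{KPZ}, so there is no room for error terms. With a general drift there is no Rayleigh quotient either. We follow a line of descent along a stationary diffusion path and let it carry a clock whose speed is read off from a quantile of the local size-biased generation time. The resulting change of variables turns $\log\M_{\lu}$, where $\M_\la$ is the next-generation operator, into terms of mean zero plus two Jensen defects. Averaging the logarithm of an eigenvalue equation goes back to Donsker and Varadhan \cite{DV}. The use of quantiles is borrowed from the transport proof of the Pr\'ekopa--Leindler inequality; see McCann \cite{McCann}.

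Section \ref{MR} states the results. Section \ref{Pre} collects the facts needed about $\la_0$ and about time changes. The theorems on \eqref{linear} are proved in Section \ref{Eig}, and those on \eqref{nonlinear} in Section \ref{App}. Assumption \ref{Ass} is in force throughout.

\section{Main results}\label{MR}

\subsection{Results on the principal eigenvalue of \eqref{linear}}

\begin{theorem}[Log-concave life histories]\label{main}
Let $k$ be log-concave. Then for every $\Om$, every habitat $(b,c)$ and all $d$, $\La$, $q$,
\[
\la_0\ge\lu .
\]
Equality holds if and only if $b$ is constant or $k$ is exponential.
\end{theorem}

On $\Om=(0,1)$ with $q>0$, the limits of $\la_0$ in \cite[Theorems 2.1--2.3]{KPZ} are $\alpha(1)$, $\alpha(0)$ and $\max\alpha$. These are also the limits of $\lu$ \cite{ChenLou,PengZhao}. So the gain $\la_0-\lu$ disappears in each of those limits, although it is positive at all finite rates. In particular, the first of the three laws fails.

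\begin{corollary}[Growth in a habitat of sinks]\label{sinks}
Let $k$ be log-concave and not exponential, and let $c\ge0$ be nonconstant. For all $d$, $\La$, $q$ there is $\delta>0$ such that $\la_0>0$ whenever $bF(c)\ge1-\delta$ on $\bOm$. Hence $\la_0$ can be positive while $\alpha<0$ everywhere.
\end{corollary}

We formulate the other two laws as properties of a triple $(k,b,c)$ on $\Om$.
\begin{itemize}
\item[(D)] If $\La=0$, then $\la_0$ is nonincreasing in the function $d$ for the pointwise order.
\item[(A)] If $d$ is constant, $\nabla\cdot q=0$ in $\Om$ and $q\cdot\mathbf n=0$ on $\partial\Om$, then $\la_0$ is nonincreasing in $\La\in[0,\infty)$.
\end{itemize}

\begin{theorem}[The range of the monotonicity laws]\label{CM}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $k$ is completely monotone, then {\rm(D)} and {\rm(A)} hold for every $\Om$ and every habitat. Moreover $\la_0\le\lu$ for all $d$, $\La$, $q$.
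\item[\rm(ii)] If $k$ is not completely monotone, there is a smooth habitat on the unit ball of $\R^n$ for which {\rm(D)} fails and, if $n\ge2$, {\rm(A)} fails as well.
\end{itemize}
\end{theorem}

The example for (D) raises the diffusivity on part of the domain. We do not determine all life histories for which $\la_0$ is monotone among \emph{constant} diffusion rates. The next result shows that none of them has a bounded reproductive period, which is the case treated in \cite{KPZ}.

\begin{proposition}[Constant diffusion rates]\label{const}
Let $\La=0$. Suppose that $k$ has bounded support, or is log-concave and not exponential. Then on every $\Om$ there are a smooth habitat and constants $0<d_1<d_2$ with $\la_0(d_1)<\la_0(d_2)$.
\end{proposition}

\subsection{Results on the competition model \eqref{nonlinear}}

We say that species $i$ \emph{dies out} if $B_i(t,\cdot)\to0$ uniformly as $t\to\infty$, for all initial data. It \emph{persists} if there is $\eta>0$ such that $\liminf_{t\to\infty}\min_{\bOm}B_i(t,\cdot)\ge\eta$ for all initial data. By integration along characteristics, both properties carry over to $u_i$ on compact age intervals. The local reproduction number at low density is
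\[
\Gamma(x):=f_u(x,0)\,b(x)F(c(x)).
\]

\begin{theorem}[The slower diffuser does not win]\label{fast}
Let Assumption \ref{Assf} hold, let $c$ be nonconstant, and let $k$ be log-concave and not exponential. Fix any $d_2>0$, $\La\in\R$ and $q$.
\begin{itemize}
\item[\rm(i)] If $\Gamma\ge1$ on $\bOm$, then species $2$ persists for all sufficiently small $d_1$.
\item[\rm(ii)] There is $\delta>0$, independent of $b$, with the following property. If $|\Gamma-1|\le\delta$ on $\bOm$, then for all sufficiently small $d_1$ species $2$ persists and species $1$ dies out.
\end{itemize}
\end{theorem}

If $1<\Gamma\le1+\delta$, Theorem \ref{main} shows that species 1 alone has a positive principal eigenvalue for every $d_1$. So part (ii) is a true competitive exclusion of the slow diffuser. For completely monotone life histories the conclusion of \cite{DHMP} remains valid.

\begin{theorem}[The slower diffuser wins]\label{slow}
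Let Assumption \ref{Assf} hold, let $c$ be nonconstant, and let $k$ be completely monotone and not exponential. If $\La=0$ and $d_1<d_2$, then species $2$ dies out. Let $\la_0$ be the principal eigenvalue of \eqref{linear} with $d=d_1$ and with $b$ replaced by $f_u(\cdot,0)b$. If $\la_0>0$, then $B_1(t,\cdot)$ converges uniformly to its value at the unique positive equilibrium of species $1$ alone. If $\la_0\le0$, species $1$ dies out.
\end{theorem}

\section{Preliminaries}\label{Pre}

\subsection{The next-generation operator}

Let $H=-L+c$ with the Neumann condition, and let $\sigma$ be its principal eigenvalue, with eigenfunction $e>0$. For $a>0$ the operator $e^{-aH}$ is compact and strongly positive on $C(\bOm)$, and comparison with $e$ gives $\|e^{-aH}\|\le Ce^{-\sigma a}$. For $\la>\uz-\sigma$ set
\[
F(H+\la):=\int_0^\infty k(a)e^{-a(H+\la)}da,\qquad\M_\la:=b\,F(H+\la).
\]
Let $r(\la)$ be the spectral radius of $\M_\la$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Om)$. The following characterization is standard; compare \cite{GuoChan,Walker,KPZ}.

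\begin{lemma}\label{exist}
Problem \eqref{linear} has a unique principal eigenvalue $\la_0$. It satisfies $\la_0>\uz-\sigma$, and $r(\la)-1$ has the sign of $\la_0-\la$. If $\La=0$, then
\begin{equation}\label{Ray}
r(\la)=\max_{\psi\in L^2(\Om)\setminus\{0\}}\frac{\langle\psi,F(H+\la)\psi\rangle}{\int_\Om\psi^2/b},
\end{equation}
and the maximum is attained at the positive eigenfunction of $\M_\la$.
\end{lemma}

\begin{proof}
A solution of \eqref{linear} has the form $u(a,\cdot)=e^{-\int_0^a\mu_0}e^{-a(H+\la)}\phi$, and the birth condition reads $\M_\la\phi=\phi$. For $\phi>0$ the birth integral diverges when $\la\le\uz-\sigma$. For larger $\la$ the operator $\M_\la$ is compact and strongly positive. By the Krein--Rutman theorem, $r(\la)$ is a simple eigenvalue, and the only one with a positive eigenfunction. It is continuous and strictly decreasing in $\la$. Since $\M_\la e=bF(\sigma+\la)e$, we have
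\[
F(\sigma+\la)\min b\le r(\la)\le F(\sigma+\la)\max b .
\]
Hence $r$ takes the value $1$ exactly once. If $\La=0$, then $\M_\la$ is self-adjoint, compact and positivity improving on $L^2(\Om,dx/b)$, which gives \eqref{Ray}.
\end{proof}

We shall use two further consequences of the Krein--Rutman theorem. First, $r(\la)$ is continuous and strictly increasing in $b$. Second, if $\M$ is compact and strongly positive and $0\le\phi\not\equiv0$, then $\M\phi\ge\phi$ forces the spectral radius to be at least $1$, while $\M\phi\le\phi$ forces it to be at most $1$. We also note that for $\La=0$ and constant $d$,
\begin{equation}\label{dto0}
e^{-aH}\phi\to e^{-ac}\phi\ \text{ in }C(\bOm)\ \text{ as }d\to0,\qquad a\ge0,\ \phi\in C(\bOm).
\end{equation}
This follows from the strong continuity of the Neumann heat semigroup, since $c$ is a bounded perturbation.

\subsection{A probabilistic representation and time changes}

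Put $z(x):=c(x)+\alpha(x)$. By \eqref{Lotka}, $z=F^{-1}(1/b)$ is continuous, $z>\uz$, and $z$ is constant if and only if $b$ is. Let $h>0$ be the principal eigenfunction of \eqref{unstr}.

\begin{lemma}\label{Doob}
We have $\lu>\uz-\sigma$. There is a conservative Markov process $(X_t)$ on $\bOm$, with continuous paths, positive transition densities and an invariant probability measure $\pi$ with positive density, such that for all $\phi\in C(\bOm)$
\begin{equation}\label{FK}
\frac{\M_{\lu}(h\phi)(x)}{h(x)}=\frac1{F(z(x))}\,\E_x\int_0^\infty k(a)\,e^{-\int_0^az(X_t)dt}\phi(X_a)\,da .
\end{equation}
\end{lemma}

\begin{proof}
Since $L+\alpha=-H+z$, we have $\lu\ge-\sigma+\min z$. Take the reflected diffusion generated by $L$ and started at $x$. Change its law on each interval $[0,t]$ by the positive density
\[
e^{\int_0^t(\alpha(X_s)-\lu)ds}\,h(X_t)/h(x).
\]
By the Feynman--Kac formula \cite{Freidlin}, this density is a martingale. The new process is Markov with semigroup $h^{-1}e^{t(L+\alpha-\lu)}h$. It preserves the measure $\pi=hh^*dx$, where $h^*>0$ is the normalized adjoint eigenfunction. As $\alpha-z=-c$, the same formula gives
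\[
\E_x\big[e^{-\int_0^az(X_t)dt}\phi(X_a)\big]=h(x)^{-1}e^{-a(H+\lu)}(h\phi)(x).
\]
Multiply by $b(x)k(a)=k(a)/F(z(x))$ and integrate in $a$.
\end{proof}

The next lemma is the classical fact that a time change preserves stationarity after a change of measure.

\begin{lemma}\label{clock}
Let $(X_t)_{t\ge0}$ be a stationary process with continuous paths in a compact metric space $E$, and let $\ell:E\to(0,\infty)$ be continuous. Define $\tau(\theta)$ by $\int_0^{\tau(\theta)}dt/\ell(X_t)=\theta$, and put $Y_\theta=X_{\tau(\theta)}$. Then
\[
\E\Big[\frac{\varphi(Y_\theta)}{\ell(X_0)}\Big]=\E\Big[\frac{\varphi(X_0)}{\ell(X_0)}\Big]\qquad\text{for all }\theta\ge0,\ \varphi\in C(E).
\]
\end{lemma}

\begin{proof}
Let $\Theta(t)=\int_0^tds/\ell(X_s)$. The variable $Y_\theta$ built from the shifted path $X_{t+\cdot}$ is $Y_{\Theta(t)+\theta}$. By stationarity, for every $T>0$ the difference of the two sides equals
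\[
\frac1T\,\E\int_0^T\big[\varphi(Y_{\Theta(t)+\theta})-\varphi(Y_{\Theta(t)})\big]\Theta'(t)\,dt
=\frac1T\,\E\int_0^{\Theta(T)}\big[\varphi(Y_{s+\theta})-\varphi(Y_s)\big]ds .
\]
The last integral is bounded by $2\theta\|\varphi\|_\infty$. Let $T\to\infty$.
\end{proof}

\section{Comparison and monotonicity for the principal eigenvalue of \eqref{linear}}\label{Eig}

For $\zeta>\uz$ we write $m_j(\zeta)=\int_0^\infty a^jk(a)e^{-\zeta a}da$.

\subsection{Log-concave life histories}

The core of the paper is the following inequality. It does not use the Markov property.

\begin{proposition}\label{key}
Let $k$ be log-concave and let $(X_t)$ be as in Lemma \ref{clock}. Let $z:E\to(\uz,\infty)$ and $\phi:E\to(0,\infty)$ be continuous. Put $\rho=F(z)/m_1(z)$ and
\[
Q=\frac1{F(z(X_0))\,\phi(X_0)}\int_0^\infty k(a)\,e^{-\int_0^az(X_t)dt}\phi(X_a)\,da .
\]
Then
\begin{equation}\label{keyineq}
\E\big[\rho(X_0)\log Q\big]\ge0 .
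\end{equation}
The inequality is strict if $k$ is not exponential and there are $z_1<z_2$ such that
\begin{equation}\label{cross}
\mathbb P\big(z(X_0)\le z_1,\ z(X_t)\ge z_2\big)>0\qquad\text{for every }t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Note that $Q$ lies between two positive constants, so the expectation is finite.

\textbf{Step 1. Quantiles.} For $\zeta>\uz$ and $a\in(a_-,a_+)$ let
\[
\Phi(\zeta,a)=\frac1{m_1(\zeta)}\int_0^as\,k(s)e^{-\zeta s}ds .
\]
This is the distribution function of a random variable $\mathsf A$ with values in $(a_-,a_+)$. Since $k$ is positive and continuous there, $\Phi$ is $C^1$ and $\partial_a\Phi>0$. Moreover $\partial_\zeta\Phi=-{\rm Cov}(\mathbf 1_{\{\mathsf A\le a\}},\mathsf A)>0$.

For $\om\in(0,1)$ define $\ell(\zeta,\om)$ by $\Phi(\zeta,\ell)=\om$. The function $\ell$ is $C^1$ and strictly decreasing in $\zeta$. It increases from $a_-$ to $a_+$ as $\om$ goes from $0$ to $1$. Put $\eta=\partial_\om\log\ell$, a positive continuous function. Differentiating $\Phi(\zeta,\ell)=\om$ in $\om$ gives
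\begin{equation}\label{MA}
k(\ell)\,e^{-\zeta\ell}\,\eta=\frac{m_1(\zeta)}{\ell^2}.
\end{equation}
For every measurable $\Psi\ge0$, the substitution $a=\ell(\zeta,\om)$ gives
\begin{equation}\label{push}
\int_0^1\frac{\Psi(\ell(\zeta,\om))}{\ell(\zeta,\om)}\,d\om=\frac1{m_1(\zeta)}\int_0^\infty\Psi(a)k(a)e^{-\zeta a}da .
\end{equation}
We abbreviate $\ell_\om(x)=\ell(z(x),\om)$, $\eta_\om(x)=\eta(z(x),\om)$ and $m(x)=m_1(z(x))$. Taking $\Psi=1$ in \eqref{push} yields
\begin{equation}\label{rho}
\int_0^1\frac{d\om}{\ell_\om(x)}=\rho(x).
\end{equation}

\textbf{Step 2. A change of the age variable.} Fix a path. Let $\tau_\om$ and $Y^\om$ be the time change of Lemma \ref{clock} associated with $\ell_\om$, and put $A(\om)=\tau_\om(1)$. Thus $Y_0^\om=X_0$, $Y_1^\om=X_{A(\om)}$, and
\begin{equation}\label{Adef}
\int_0^{A(\om)}\frac{dt}{\ell_\om(X_t)}=1 .
\end{equation}
We drop the superscript on $Y$. Since $dt=\ell_\om(Y_\theta)\,d\theta$,
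\begin{equation}\label{Aform}
A(\om)=\int_0^1\ell_\om(Y_\theta)\,d\theta\in(a_-,a_+),\qquad
\int_0^{A(\om)}z(X_t)\,dt=\int_0^1(z\ell_\om)(Y_\theta)\,d\theta .
\end{equation}
The implicit function theorem, applied to \eqref{Adef}, shows that $A$ is $C^1$ on $(0,1)$ with
\begin{equation}\label{Aprime}
A'(\om)=\ell_\om(Y_1)\int_0^1\eta_\om(Y_\theta)\,d\theta>0 .
\end{equation}
Restrict the integral defining $Q$ to the range of $A$ and substitute $a=A(\om)$. As $F(z)=\rho m$, we obtain
\[
Q\ge\int_0^1G_\om\,\frac{d\om}{\rho(X_0)\ell_\om(X_0)},\qquad
G_\om:=\frac{\ell_\om(Y_0)}{m(Y_0)}\,\frac{\phi(Y_1)}{\phi(Y_0)}\,k(A(\om))\,e^{-\int_0^{A(\om)}z(X_t)dt}A'(\om).
\]
By \eqref{rho}, the measure in this integral is a probability measure on $(0,1)$.

\textbf{Step 3. Proof of \eqref{keyineq}.} From \eqref{Aform}, \eqref{Aprime} and the logarithm of \eqref{MA} we get $\log G_\om=D_\om+T_\om$, where
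\begin{align*}
D_\om={}&\Big[\log k\Big(\int_0^1\ell_\om(Y_\theta)d\theta\Big)-\int_0^1\log k\big(\ell_\om(Y_\theta)\big)d\theta\Big]\\
&+\Big[\log\int_0^1\eta_\om(Y_\theta)d\theta-\int_0^1\log\eta_\om(Y_\theta)d\theta\Big],\\
T_\om={}&\int_0^1\log\frac{m}{\ell_\om^2}(Y_\theta)\,d\theta+\log\frac{\ell_\om}{m\phi}(Y_0)+\log(\ell_\om\phi)(Y_1).
\end{align*}
Both brackets in $D_\om$ are nonnegative, because $\log k$ and $\log$ are concave. The three functions that occur in $T_\om$ add up to zero when they are evaluated at the same point. Hence Lemma \ref{clock} gives, for each $\om$,
\[
\E\Big[\frac{T_\om}{\ell_\om(X_0)}\Big]=0,\qquad
\E\Big[\frac{|T_\om|}{\ell_\om(X_0)}\Big]\le C\,\E\Big[\frac{1+|\log\ell_\om(X_0)|}{\ell_\om(X_0)}\Big],
\]
with $C$ independent of $\om$. By \eqref{push}, the last expression is integrable in $\om$, since $k$ is bounded and $z$ ranges over a compact subset of $(\uz,\infty)$. We may therefore apply Jensen's inequality to the lower bound for $Q$, take expectations and use Fubini's theorem. This gives
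\begin{equation}\label{defect}
\E\big[\rho(X_0)\log Q\big]\ge\E\int_0^1\frac{D_\om+T_\om}{\ell_\om(X_0)}\,d\om=\int_0^1\E\Big[\frac{D_\om}{\ell_\om(X_0)}\Big]d\om\ge0 .
\end{equation}

\textbf{Step 4. The case of equality.} Assume \eqref{cross} and equality in \eqref{keyineq}. By \eqref{defect}, for almost every $\om$ we have $D_\om=0$ almost surely. Fix such an $\om$ and use \eqref{cross} with $t=\min_E\ell_\om\le A(\om)$. We find a path for which $D_\om=0$ and the continuous function $\theta\mapsto z(Y_\theta)$, $0\le\theta\le1$, takes every value in $[z_1,z_2]$.

For this path the first bracket in $D_\om$ vanishes. So $\log k$ coincides with a supporting line at $A(\om)$ on the range of $\theta\mapsto\ell_\om(Y_\theta)$. In particular, $\log k$ is affine on
\[
I_\om=\big(\ell(z_2,\om),\,\ell(z_1,\om)\big).
\]
Each $a\in(a_-,a_+)$ lies in $I_\om$ for all $\om$ in the nonempty interval $(\Phi(z_1,a),\Phi(z_2,a))$. Hence $\log k$ is locally affine, and therefore affine, on $(a_-,a_+)$.

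The second bracket vanishes too, so $\eta_\om(Y_\theta)$ does not depend on $\theta$. Thus $\eta(z_1,\om)=\eta(z_2,\om)$ for almost every $\om$. Integrating in $\om$ gives $\ell(z_1,\cdot)=\kappa\,\ell(z_2,\cdot)$ with a constant $\kappa$, and $\kappa>1$ by Step 1. Letting $\om\to0$ and $\om\to1$, we get $a_-=\kappa a_-$ and $a_+=\kappa a_+$. So $a_-=0$, $a_+=\infty$, and $k$ is exponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the positive eigenfunction of $\M_{\lu}$ as $h\phi$. Start the process of Lemma \ref{Doob} from $\pi$, so that it is stationary. By \eqref{FK}, $\E[Q\mid X_0]=r(\lu)$. The conditional Jensen inequality and Proposition \ref{key} give
\[
\E[\rho(X_0)]\,\log r(\lu)\ge\E[\rho(X_0)\log Q]\ge0 .
\]
Thus $r(\lu)\ge1$, and $\la_0\ge\lu$ by Lemma \ref{exist}.

If $b$ is nonconstant, so is $z$. Since $\pi$ and the transition densities are positive, \eqref{cross} holds whenever $\min z<z_1<z_2<\max z$. If in addition $k$ is not exponential, we obtain $\la_0>\lu$.

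If $b$ is constant, then $\phi=1$ is a fixed point of the right-hand side of \eqref{FK}. If $k=Ce^{-\gamma a}$, then $F(z)=C/(z+\gamma)$, and $\phi=z+\gamma>0$ is a fixed point because
\[
\int_0^\infty(z+\gamma)(X_a)\,e^{-\int_0^a(z+\gamma)(X_t)dt}da=1 .
\]
In both cases $r(\lu)=1$, that is, $\la_0=\lu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sinks}]
The function $b=1/F(c)$ is nonconstant and gives $\alpha\equiv0$, hence $\lu=0$. By Theorem \ref{main}, the corresponding value $r_0$ of $r(0)$ exceeds $1$. Any $b$ with $bF(c)\ge1-\delta$ has $r(0)\ge(1-\delta)r_0$, which exceeds $1$ for small $\delta$.
\end{proof}

\begin{remark}
Proposition \ref{key} also applies to fertility that varies in time. Let $k$ be log-concave, let $b$ and $p$ be positive, continuous and $T$-periodic, and suppose that $y=e^{\la t}p(t)$ solves $y(t)=b(t)\int_0^\infty k(a)y(t-a)\,da$. Then $\la$ is at least the mean $\bar\alpha$ of the instantaneous Euler--Lotka rates $\alpha(t)=F^{-1}(1/b(t))$. Indeed, let $U$ be uniform on $\R/T\mathbb Z$, and take $X_t=U-t$, $z=\alpha$ and $\phi(t)=p(t)e^{-\int_0^t(\alpha-\bar\alpha)}$. Then $Q=b(U)p(U)^{-1}\int_0^\infty k(a)e^{-\bar\alpha a}p(U-a)\,da$, which would be less than $1$ everywhere if $\la<\bar\alpha$.
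\end{remark}

\subsection{Completely monotone life histories}

In this subsection $k(a)=\int e^{-sa}\nu(ds)$. The measure $\nu$ is finite because $k$ is bounded, and it is supported in $[-\uz,\infty)$. For $\la>\uz-\sigma$,
\begin{equation}\label{Stieltjes}
F(H+\la)=\int(H+\la+s)^{-1}\nu(ds).
\end{equation}

\begin{lemma}\label{strict}
Let $\La=0$ and $d_1\le d_2$, and let $H_i$, $\sigma_i$, $r_i$ correspond to $d_i$. Then $r_2(\la)\le r_1(\la)$ for $\la>\uz-\sigma_1$. The inequality is strict if $d_1<d_2$ on $\bOm$, $c$ is nonconstant and $k$ is not exponential.
\end{lemma}

\begin{proof}
We have $\sigma_2\ge\sigma_1$, so $r_2(\la)$ is defined. Let $\psi>0$ be its eigenfunction and $u_s=(H_2+\la+s)^{-1}\psi$. The variational formula for the inverse of a positive operator gives
\begin{align*}
\langle\psi,(H_1+\la+s)^{-1}\psi\rangle&\ge2\langle\psi,u_s\rangle-\int_\Om\big(d_1|\nabla u_s|^2+(c+\la+s)u_s^2\big)\\
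&=\langle\psi,u_s\rangle+\int_\Om(d_2-d_1)|\nabla u_s|^2 .
\end{align*}
Integrating against $\nu$ and using \eqref{Ray} proves the inequality. If $d_1<d_2$ and equality holds, then $u_s$ is a positive constant for $\nu$-almost every $s$, and $\psi=(c+\la+s)u_s$. If $k$ is not exponential, this happens for two different values of $s$, which forces $c$ to be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}-{\rm(i)}]
Property (D) follows from Lemmas \ref{exist} and \ref{strict}.

\textbf{Step 1. Property (A).} We adapt the identity of Liu and Lou \cite{LiuLou} to the resolvents in \eqref{Stieltjes}. The operator $S=q\cdot\nabla$ is antisymmetric, so the adjoint of $H=H_\La$ is $H_{-\La}$. Fix $\La>0$, and add a constant to $c$ so that $\la_0=0$. There are positive functions with $\phi=bF(H_\La)\phi$ and $\phi^*=bF(H_{-\La})\phi^*$. Put
\[
u_s=(H_\La+s)^{-1}\phi,\quad v_s=(H_{-\La}+s)^{-1}\phi^*,\quad U=\int u_s\,\nu(ds),\quad V=\int v_s\,\nu(ds).
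\]
Then $\phi=bU$ and $\phi^*=bV$. By comparison with the principal eigenfunctions of $H_{\pm\La}$, both $u_s$ and $v_s$ lie between fixed positive multiples of $1/(\sigma+s)$. So $w_s=\log(u_s/v_s)$ is bounded uniformly in $s$.

The resolvents in \eqref{Stieltjes} are bounded from $L^2$ to $H^1$ uniformly on the support of $\nu$. Hence $\M_\la$ is analytic in $(\la,\La)$. Differentiating its simple eigenvalue \cite{Kato} and using the implicit function theorem, we find
\begin{equation}\label{deriv}
\frac{d\la_0}{d\La}\int\langle u_s,v_s\rangle\,\nu(ds)=\int\langle Su_s,v_s\rangle\,\nu(ds).
\end{equation}
The equations for $u_s$ and $v_s$ give
\[
\nabla\cdot\big(d\,u_sv_s\nabla w_s+\La q\,u_sv_s\big)=u_s\phi^*-v_s\phi=b\,(u_sV-v_sU).
\]
Multiply by $w_s$ and integrate by parts. Since $\int_\Om u_sv_s\,q\cdot\nabla w_s=2\langle Su_s,v_s\rangle$, we get
\[
2\La\langle Su_s,v_s\rangle=-d\int_\Om u_sv_s|\nabla w_s|^2-\int_\Om b\,(u_sV-v_sU)\,w_s .
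\]
At each point of $\Om$ we have $\int(u_sV-v_sU)\,\nu(ds)=0$, and therefore
\[
\int(u_sV-v_sU)\,w_s\,\nu(ds)=\int(u_sV-v_sU)\log\frac{u_sV}{v_sU}\,\nu(ds)\ge0 .
\]
So the right-hand side of \eqref{deriv} is nonpositive, which proves (A).

\textbf{Step 2. The bound $\la_0\le\lu$.} Let $d$, $\La$, $q$ be arbitrary. Let $\mathcal A$ be the generator of the process in Lemma \ref{Doob}. It is dissipative in $L^2(\pi)$, because $\pi$ is invariant. Write the positive eigenfunction of $\M_{\lu}$ as $h\phi$, and now put $u_s=(s+z-\mathcal A)^{-1}\phi$ and $U=\int u_s\,\nu(ds)$. By \eqref{FK}, $r(\lu)\phi=U/F(z)$.

Dissipativity gives $\int(s+z)u_s^2\,d\pi\le\int\phi u_s\,d\pi$. Since $F(z)=\int(s+z)^{-1}\nu(ds)$, the Cauchy--Schwarz inequality gives $U^2\le F(z)\int(s+z)u_s^2\,\nu(ds)$. Therefore
\[
\int\frac{U^2}{F(z)}\,d\pi\le\int\phi U\,d\pi=\frac1{r(\lu)}\int\frac{U^2}{F(z)}\,d\pi .
\]
Thus $r(\lu)\le1$, and $\la_0\le\lu$.
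\end{proof}

\subsection{Failure of the monotonicity laws}

For $y,\zeta>0$ define
\[
\LL(y,\zeta)=\int_0^\infty\!\!\int_0^\infty k(s+t)e^{-ys-\zeta t}ds\,dt=\frac{F(\zeta)-F(y)}{y-\zeta},
\]
with the value $-F'(y)$ on the diagonal. We use two classical facts. By Loewner's theorem \cite[Chapter V]{Bhatia}, a $C^1$ function on $(0,\infty)$ is operator monotone if all its matrices of first divided differences are positive semidefinite. The reciprocal of a positive operator monotone function on $(0,\infty)$ has the form $C+\int_{[0,\infty)}(\zeta+s)^{-1}\nu(ds)$ with $C\ge0$ and $\nu\ge0$ \cite[Chapters 7 and 12]{SSV}.

\begin{proof}[Proof of Theorem \ref{CM}-{\rm(ii)}]
\textbf{Step 1. The habitat.} Suppose that all matrices $[\LL(z_i,z_j)]$ with $z_i>0$ were positive semidefinite. Then $-F$, and hence $1/F$, would be operator monotone. Since $F(\infty)=0$ and $F(0)<\infty$, we would have $F(\zeta)=\int_{(0,\infty)}(\zeta+s)^{-1}\nu(ds)$. By uniqueness of the Laplace transform, $k$ would be completely monotone. So there are distinct $z_1,\dots,z_M>0$ and nonzero real numbers $\gamma_i$ with
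\begin{equation}\label{neg}
\sum_{i,j}\gamma_i\gamma_j\LL(z_i,z_j)<0 .
\end{equation}

Let $\Om$ be the unit ball, and let $c$ be a constant with $0<c<\min z_i$. The radial Neumann eigenvalues $\kappa_l$ of $-\Delta$ satisfy $\kappa_l\to\infty$ and $\kappa_{l+1}/\kappa_l\to1$. We can therefore fix a small constant $d$ and move the $z_i$ slightly, keeping \eqref{neg}, so that each $z_i$ is an eigenvalue of $H=-d\Delta+c$ with a nonconstant radial eigenfunction $e_i$.

Choose $x_0=(r_0,0,\dots,0)\in\Om$ at which no $\nabla e_i$ vanishes. Normalize $e_i$ by $\nabla e_i(x_0)=(\ep\gamma_i,0,\dots,0)$, with $\ep>0$ so small that $\psi:=1+\sum_ie_i$ is positive. Set
\[
b=\frac{\psi}{F(H)\psi}.
\]
Then $b$ is smooth and positive, and $\M_0\psi=\psi$. So $\la_0=0$ for this $d$ and $\La=0$. By \eqref{neg}, if $0\not\equiv\chi\in C_c^\infty(\Om)$ is supported close enough to $x_0$, then
\[
J:=\sum_{i,j}\LL(z_i,z_j)\int_\Om\chi^2\nabla e_i\cdot\nabla e_j<0,\qquad
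J_1:=\sum_{i,j}\LL(z_i,z_j)\int_\Om\chi^2\partial_1e_i\,\partial_1e_j<0 .
\]

\textbf{Step 2. Failure of (D).} Let $H_\tau$ be the operator with diffusivity $d+\tau\chi^2$. Duhamel's formula reads
\[
e^{-aH_\tau}\psi-e^{-aH}\psi=\tau\int_0^ae^{-sH_\tau}\nabla\cdot\big(\chi^2\nabla e^{-(a-s)H}\psi\big)\,ds .
\]
In particular $e^{-sH_\tau}\psi\to e^{-sH}\psi$ in $L^2$ as $\tau\to0$. Take the scalar product with $k(a)\psi$ and integrate in $a$. Since $\nabla e^{-sH}\psi=\sum_ie^{-z_is}\nabla e_i$, dominated convergence gives
\[
\langle\psi,F(H_\tau)\psi\rangle=\langle\psi,F(H)\psi\rangle-\tau J+o(\tau).
\]
By \eqref{Ray}, $r(0)>1$ for small $\tau>0$. Hence $\la_0>0$, and (D) fails.

\textbf{Step 3. Failure of (A).} Let $n\ge2$. For $N\in\mathbb N$ put $\Psi=\chi\sin(Nx_2)$, $q=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)$ and $S=q\cdot\nabla$. The field $q$ is divergence free and compactly supported. The $L^2$ operator norm of $Se^{-tH}$ is integrable over $t\in(0,\infty)$, and $k$ is bounded. So the Dyson series gives an expansion
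\[
F(H-\La S)=F(H)+\La T_1+\La^2T_2+\cdots
\]
that converges in norm for small $\La$. The operator $T_1$ is antisymmetric, and
\[
T_1\psi=\sum_i\LL(H,z_i)Se_i,\qquad\langle\psi,T_2\psi\rangle=-\sum_{i,j}\langle Se_i,\LL_{ij}(H)Se_j\rangle,
\]
where
\[
\LL_{ij}(y)=\int_0^\infty e^{-y\tau}\Big(\int_0^\infty\!\!\int_0^\infty k(s+\tau+t)e^{-z_is-z_jt}ds\,dt\Big)d\tau .
\]
Apply second-order perturbation theory \cite{Kato} to the simple top eigenvalue $1$ of the self-adjoint operator $b^{1/2}F(H)b^{1/2}$. As $T_1$ is antisymmetric, it gives
\[
r(0)=1+R\La^2+O(\La^3),\qquad R\int_\Om\frac{\psi^2}b=\langle\psi,T_2\psi\rangle+O\big(\|T_1\psi\|^2\big).
\]
The constant in the last term depends only on $b$ and on the unperturbed spectral gap, and so is independent of $N$. It remains to show that $R>0$ for large $N$.

Let $\xi_i=(dN)^{-1}\chi\cos(Nx_2)\,\partial_1e_i$. Both $Se_i$ and $H\xi_i$ equal $N\chi\cos(Nx_2)\partial_1e_i$, up to a fixed smooth function times $\sin(Nx_2)$ and a term $O(1/N)$. So $Se_i-H\xi_i\rightharpoonup0$ in $L^2$ as $N\to\infty$. Since $H^{-1/2}$ is compact, $w_i:=H^{-1/2}Se_i=H^{1/2}\xi_i+o(1)$ in $L^2$. Consequently
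\[
\langle w_i,w_j\rangle\to\frac1{2d}\int_\Om\chi^2\partial_1e_i\,\partial_1e_j,\qquad\|H^{-1}Se_i\|\to0,\qquad w_i\rightharpoonup0 .
\]
Because $0\le y\LL(y,z_i)\le\|k\|_\infty/z_i$, we get $\|T_1\psi\|\to0$. The inner integral in $\LL_{ij}$ is bounded and continuous in $\tau$, so $y\LL_{ij}(y)\to\LL(z_i,z_j)$ as $y\to\infty$. Thus $H\LL_{ij}(H)-\LL(z_i,z_j)$ is a compact operator, and
\[
\langle\psi,T_2\psi\rangle=-\sum_{i,j}\langle w_i,H\LL_{ij}(H)w_j\rangle\to-\frac{J_1}{2d}>0 .
\]
Fix $N$ with $R>0$. Then $\la_0>0$ for small $\La>0$, and (A) fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{const}]
We take $b=1/F(c)$ with a smooth nonconstant $c>\uz$. For $\la>0$, \eqref{dto0} gives $\M_\la1\to F(c+\la)/F(c)<1$ uniformly as $d\to0$. Hence $\limsup_{d\to0}\la_0(d)\le0$. It therefore suffices to find $d_2$ with $\la_0(d_2)>0$. In the log-concave case, Theorem \ref{main} shows that every $d_2$ will do.

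Let $k$ have bounded support, with essential upper end $a_c$. As $\zeta\to-\infty$ we have $m_j(\zeta)/F(\zeta)\to a_c^j$. So $3m_2^2>2m_1m_3$ on some open interval. Choose $c$ with values in this interval and constant near $\partial\Om$, and put $\psi=m_1(c)^{-1/2}$. Duhamel's formula gives
\[
\langle\psi,e^{-aH}\psi\rangle=\int_\Om e^{-ac}\psi^2+d\int_0^a\big\langle e^{-sH}\psi,\Delta(e^{-(a-s)c}\psi)\big\rangle\,ds .
\]
Integrate against $k$, use \eqref{dto0}, and integrate by parts in $x$. With $m_j=m_j(c)$ we obtain, as $d\to0$,
\begin{align*}
\langle\psi,F(H)\psi\rangle-\int_\Om\frac{\psi^2}b
&=-d\int_\Om\Big(m_1|\nabla\psi|^2-m_2\psi\nabla\psi\cdot\nabla c+\frac{m_3}6\psi^2|\nabla c|^2\Big)+o(d)\\
&=d\int_\Om\frac{3m_2^2-2m_1m_3}{12m_1}\,\psi^2|\nabla c|^2+o(d).
\end{align*}
In the second line we used $\nabla\psi=\frac{m_2}{2m_1}\psi\nabla c$. By \eqref{Ray}, $\la_0(d)>0$ for small $d$.
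\end{proof}

\section{Analysis of the model \eqref{nonlinear}}\label{App}

Assumption \ref{Assf} holds in this section, and $c$ is nonconstant. We write $g(\psi)$ for the function $g(x,\psi(x))$, and $j$ denotes the index different from $i$.

\subsection{Upper and lower limits of solutions}

Let $L_i$ be the operator $L$ with parameters $(d_i,\La_i)$. The dispersal operator in \eqref{nonlinear} is its adjoint $L_i^*$. The semigroup $P_i(a)=e^{a(L_i^*-c)}$ on $C(\bOm)$ is compact and strongly positive for $a>0$. It is uniformly bounded, because $c\ge0$ and $L_i^*$ has a positive null function. Integration along characteristics turns \eqref{nonlinear} into
\begin{equation}\label{renewal}
B_i(t)=b\int_0^tk(a)P_i(a)y_i(t-a)\,da+b\int_t^\infty k(a)P_i(t)v_i(a-t)\,da,\qquad y_i=B_i\,g(B_1+B_2).
\end{equation}
The map $(v,w)\mapsto vg(x,v+w)=\frac v{v+w}f(x,v+w)$ is bounded and Lipschitz on $[0,\infty)^2$, nondecreasing in $v$ and nonincreasing in $w$. So \eqref{renewal} has a unique continuous nonnegative solution, which is global and bounded. This is what we mean by the solution of \eqref{nonlinear}. It is positive: at a first time where $B_i$ vanished somewhere, the right-hand side of \eqref{renewal} would be positive on $\bOm$.

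Put $K_i=b\int_0^\infty k(a)P_i(a)\,da$. For continuous $\psi\ge0$, let $R_i(\psi)$ be the spectral radius of $\phi\mapsto K_i[g(\psi)\phi]$. It is continuous and strictly decreasing in $\psi$. Pairing the two positive eigenfunctions in $L^2(\Om,dx/b)$ shows that
\begin{equation}\label{dual}
R_i(\psi)=r(0)\quad\text{for the operator $L_i$ and the habitat }(b\,g(\psi),\,c).
\end{equation}
Finally, let $\oB_i(x)=\limsup_{t\to\infty}B_i(t,x)$ and $\uB_i(x)=\liminf_{t\to\infty}B_i(t,x)$.

\begin{lemma}\label{limits}
The functions $\oB_i$ and $\uB_i$ are continuous, and for every $\ep>0$ we have $\uB_i-\ep\le B_i(t)\le\oB_i+\ep$ on $\bOm$ for all large $t$. They satisfy
\begin{equation}\label{subsuper}
\oB_i\le K_i\big[\oB_i\,g(\oB_i+\uB_j)\big],\qquad\uB_i\ge K_i\big[\uB_i\,g(\uB_i+\oB_j)\big].
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(a)] If $\oB_i\not\equiv0$, then $R_i(\oB_i+\uB_j)\ge1$.
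\item[\rm(b)] If $R_i(\oB_j)>1$, then $\uB_i>0$ on $\bOm$ and $R_i(\uB_i+\oB_j)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The second term in \eqref{renewal} is continuous in $t$ and tends to zero. In the first term, the ages $a<\ep$ contribute $O(\ep)$, and the rest lies in the image of a bounded set under the compact operator $bP_i(\ep)$. Hence the family $\{B_i(t)\}_{t\ge0}$ is equicontinuous. It follows that $\sup_{t\ge T}B_i(t)$ and $\inf_{t\ge T}B_i(t)$ converge uniformly to continuous limits as $T\to\infty$. Passing to the limit in \eqref{renewal}, and using the monotonicity of $vg(v+w)$, gives \eqref{subsuper}. Part (a) follows at once.

For (b), choose $\ep>0$ small and $T$ large so that the operator
\[
\phi\mapsto b\int_0^Tk(a)P_i(a)\big[g(\oB_j+2\ep)\phi\big]da
\]
has spectral radius $r>1$. Let $\phi$ be its positive eigenfunction with $\max\phi=\ep$. Take $t_0$ such that $B_j\le\oB_j+\ep$ for $t\ge t_0$, and take $\eta\in(0,1)$ such that $B_i>\eta\phi$ on $[t_0,t_0+T]\times\bOm$. Suppose that this strict inequality first fails at a time $t_1>t_0+T$. Then $y_i\ge\eta\phi\,g(\oB_j+2\ep)$ on $[t_1-T,t_1]$, and \eqref{renewal} gives $B_i(t_1)\ge r\eta\phi>\eta\phi$, a contradiction. So $\uB_i\ge\eta\phi>0$. The last assertion now follows from \eqref{subsuper}.
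\end{proof}

\begin{lemma}\label{barrier}
Let $\phi>0$ and $\psi\ge0$ be continuous on $\bOm$.
\begin{itemize}
\item[\rm(a)] If $K_i[\phi\,g(\phi)]\le\phi$, then $\oB_i\le\phi$.
\item[\rm(b)] If $\oB_j\le\psi$ and $K_i[\phi\,g(\phi+\psi)]\ge\phi$, then $\uB_i\ge\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\ge0$ and $w>0$ be continuous, with $v\le K_i[vg(v+\psi)]$ and $w\ge K_i[wg(w+\psi)]$. Then $v\le w$. Indeed, if $\kappa=\max(v/w)>1$, then
\[
v\le K_i[\kappa w\,g(\kappa w+\psi)]<\kappa K_i[w\,g(w+\psi)]\le\kappa w\quad\text{on }\bOm,
\]
which contradicts the definition of $\kappa$. By \eqref{subsuper}, part (a) is the case $\psi=0$, $v=\oB_i$, $w=\phi$. In (b) we have $R_i(\oB_j)>R_i(\phi+\psi)\ge1$, so $\uB_i>0$ by Lemma \ref{limits}-(b). By \eqref{subsuper} we may then take $v=\phi$ and $w=\uB_i$.
\end{proof}

\subsection{The outcome of the competition}

\begin{proof}[Proof of Theorem \ref{fast}]
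By \eqref{dto0} and dominated convergence,
\begin{equation}\label{Klim}
K_1\varphi\to bF(c)\varphi\ \text{ in }C(\bOm)\ \text{ as }d_1\to0,\qquad\varphi\in C(\bOm).
\end{equation}

(i) The function $g(x,\cdot)$ decreases strictly to zero, and $\Gamma\ge1$. So there is a unique continuous $\theta\ge0$ with $b\,g(\theta)F(c)=1$. It is the equilibrium of a sedentary population. The habitat $(b\,g(\theta),c)=(1/F(c),c)$ has nonconstant fertility and $\alpha\equiv0$. By Theorem \ref{main} and \eqref{dual}, $R_2(\theta)>1$.

Fix $\ep>0$ with $R_2(\theta+2\ep)>1$. Let $\phi$ be the corresponding positive eigenfunction with $\max\phi=\ep$, and put $\psi=\theta+\ep$. Since $b\,g(\psi)F(c)<1$, \eqref{Klim} gives $K_1[\psi g(\psi)]\le\psi$ for small $d_1$. Hence $\oB_1\le\psi$ by Lemma \ref{barrier}-(a). Moreover,
\[
K_2[\phi\,g(\phi+\psi)]\ge K_2[\phi\,g(\theta+2\ep)]\ge\phi .
\]
Lemma \ref{barrier}-(b) gives $\uB_2\ge\phi$. The function $\phi$ does not depend on the initial data, so species 2 persists.

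(ii) Let $K_2^0$ be the operator $K_2$ for the fertility $b^0=1/(g(0)F(c))$. For a general $b$ we then have $K_2=\Gamma K_2^0$. As in (i), $\varphi\mapsto K_2^0[g(0)\varphi]$ has spectral radius greater than $1$. So there are $\ep>0$, $r_0>1$ and $\phi>0$ with
\[
K_2^0[g(2\ep)\phi]=r_0\phi,\qquad\max\phi=\ep .
\]
Choose $\delta>0$ such that $(1-\delta)r_0\ge1$ and $(1+\delta)g(\phi)<g(0)$ on $\bOm$. None of these choices involves $b$.

Now let $|\Gamma-1|\le\delta$. By \eqref{Klim}, $K_1[g(\phi)]\to\Gamma g(\phi)/g(0)<1$. So $K_1[g(\phi)]<1$ on $\bOm$ for small $d_1$. This gives $R_1(\phi)<1$. Since $\phi\le\ep$, it also gives $K_1[\ep g(\ep)]\le\ep$, and so $\oB_1\le\ep$ by Lemma \ref{barrier}-(a). Next,
\[
K_2[\phi\,g(\phi+\ep)]\ge(1-\delta)r_0\phi\ge\phi,
\]
so $\uB_2\ge\phi$ by Lemma \ref{barrier}-(b). Finally $R_1(\oB_1+\uB_2)\le R_1(\phi)<1$, and Lemma \ref{limits}-(a) gives $\oB_1\equiv0$.
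\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
By Lemma \ref{strict} and \eqref{dual}, $R_1(\psi)>R_2(\psi)$ for every continuous $\psi\ge0$. Suppose that $\oB_2\not\equiv0$. Lemma \ref{limits}-(a) gives
\[
R_1(\oB_2)\ge R_1(\oB_2+\uB_1)>R_2(\oB_2+\uB_1)\ge1 .
\]
Lemma \ref{limits}-(b) then gives $R_1(\uB_1+\oB_2)\le1$, a contradiction. So species 2 dies out.

If $\la_0\le0$, then $R_1(0)\le1$. Were $\oB_1\not\equiv0$, we would have $1\le R_1(\oB_1)<R_1(0)$. Thus species 1 dies out.

If $\la_0>0$, then $R_1(0)>1$, and Lemma \ref{limits} gives $0<\uB_1\le\oB_1$ and $R_1(\uB_1)\le1\le R_1(\oB_1)$. Since $R_1$ is strictly decreasing, $\uB_1=\oB_1=:B^*$. Hence $B_1(t)\to B^*$ uniformly, and $B^*=K_1[B^*g(B^*)]$ by \eqref{subsuper}. This is the equilibrium equation for species 1 alone. Its positive solution is unique by the comparison argument in the proof of Lemma \ref{barrier}.
\end{proof}

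\end{document}
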